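\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kbar}{\overline{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that all del Pezzo surfaces of degree two over perfect $C_1$-fields are unirational, which extends the theorem of Festi and van Luijk for finite fields. More generally, one rational point suffices for unirationality over any perfect field over which all conics have a point. In dimension at least four no arithmetic hypothesis is needed: over every field of characteristic other than two and three, a del Pezzo variety of degree two with a rational point is unirational.
\end{abstract}

\title[Unirationality of del Pezzo varieties of degree two]{Unirationality of del Pezzo varieties of degree two with a rational point}
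\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a \textit{del Pezzo variety of degree $2$} and dimension $n\geq 2$ we mean a smooth hypersurface of degree $4$ in the weighted projective space $\PP(1,\dots,1,2)$ of dimension $n+1$. Such a variety $X$ is a double cover of $\PP^n$, branched along a smooth quartic $B$ if the characteristic is not $2$. For $n=2$ these are the usual del Pezzo surfaces of degree~$2$. A variety over a field $k$ is \textit{unirational} if some projective space dominates it by a rational map over $k$.

A unirational projective variety has a rational point. For del Pezzo surfaces of degree $2$ the converse is an open problem that goes back to Manin. Festi and van Luijk \cite{FvL16} settled it for finite fields, completing work of Salgado, Testa, and V\'arilly-Alvarado \cite{STVA14}. Our first main theorem extends their result.

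\begin{theorem}\label{T:surfaces}
Let $k$ be a field over which every smooth conic has a rational point. If the characteristic is $2$ or $3$, assume that $k$ is perfect. Then every del Pezzo surface of degree $2$ over $k$ with a rational point is unirational. In particular, every del Pezzo surface of degree $2$ over a perfect $C_1$-field is unirational.
\end{theorem}

The last assertion follows from the first, because del Pezzo surfaces over $C_1$-fields have rational points by a theorem of Manin and Colliot-Th\'el\`ene (see \cite[Theorem IV.6.8]{Kol96}). The first assertion applies to all perfect fields of cohomological dimension at most $1$, such as the maximal abelian extension of $\Q$.

Over a general field of characteristic not $2$, the earlier results depend on the position of the given point $P$. Manin's construction \cite[Theorem 29.4]{Man86}, as refined in \cite{STVA14}, works if $P$ lies neither above $B$ nor on four exceptional curves. Gao \cite{Gao26} recently removed the second condition. Shramov \cite{Shr26} then treated the points above $B$, with two exceptions: hyperflexes of $B$, and fixed points of involutions of $B$. Under our hypothesis on $k$ the latter are easy, so the main task is to deal with hyperflexes. We give two constructions for them in Section~\ref{S:hyperflex}. The first shows that, outside characteristic $2$ and $3$, the surface always receives a nonconstant map from a conic when $k$ is infinite. The second proves unirationality with no hypothesis on conics when one coefficient of a normal form vanishes and two open conditions hold (Proposition~\ref{P:special}).

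In higher dimension there is room to choose a plane section for which that coefficient vanishes. This leads to the second main theorem, which has no condition on the position of the point.

\begin{theorem}\label{T:higher}
Let $k$ be any field of characteristic not $2$ or $3$. Then every del Pezzo variety of degree $2$ and dimension at least $4$ over $k$ with a rational point is unirational.
\end{theorem}

This is the analogue in degree $2$ of Koll\'ar's theorem on cubic hypersurfaces \cite{Kol02}. Over the complex numbers it is classical (see \cite[Proposition 5]{Bea14}). We do not settle dimensions $2$ and $3$ over arbitrary fields; Remark~\ref{R:open} describes what is left.

Both constructions use Fermat's device of comparing a polynomial with the square of its truncated square root. The first adapts the method that Ulas \cite{Ula08} and Salgado and van Luijk \cite{SvL14} applied to del Pezzo surfaces of degree $1$. Their auxiliary curve has genus $1$ in general, and the point here is that for a hyperflex it is a conic. The passage from generic linear sections to the whole variety is standard; see for instance \cite{Str18}. We prove the two main theorems in Sections~\ref{S:first} and~\ref{S:second}.

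\section{Del Pezzo varieties of degree two}\label{S:basic}

Let $X$ be a del Pezzo variety of degree $2$ and dimension $n$ over $k$. It has an equation $w^2+qw=f$, where $q$ and $f$ are forms of degrees $2$ and $4$ in $n+1$ variables. We write $\pi\colon X\to\PP^n$ for the double cover. In characteristic $2$ we have $q\neq0$. Otherwise we take $q=0$, so that $B$ is given by $f=0$.

We rely on the following known results for surfaces.

\begin{theorem}\label{T:known}
A del Pezzo surface $X$ of degree $2$ over $k$ is unirational in each of the following cases.
\begin{enumerate}
\item The field $k$ is finite.
\item There is a nonconstant morphism $\PP^1\to X$ over $k$, and $k$ is perfect or of characteristic not $2$.
\item The characteristic is not $2$, and there is a $P\in X(k)$ with $\pi(P)\notin B$.
\item The characteristic is not $2$, and $B$ has a rational point that is not a hyperflex and is not fixed by an involution of $B_{\kbar}$.
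\end{enumerate}
\end{theorem}
\begin{proof}
These are \cite[Theorem 1.1]{FvL16}, \cite[Theorem 3.2]{STVA14}, \cite[Corollary 2]{Gao26}, and \cite[Theorem 1.3]{Shr26}, respectively.
\end{proof}

In the rest of this section the characteristic is not $2$. A \textit{reflection} is an involution of a projective space that fixes a hyperplane pointwise. Its remaining fixed point is its \textit{centre}.

\begin{lemma}\label{L:involution}
Let $C$ be a smooth plane quartic over $\kbar$, and let $Q\in C$ be a fixed point of an involution of $C$ that is not a hyperflex. Then the tangent line $T$ at $Q$ cuts out $2Q+Q_1+Q_2$ with $Q,Q_1,Q_2$ distinct. The involution is induced by a reflection whose centre is the harmonic conjugate of $Q$ on $T$ with respect to $Q_1$ and $Q_2$. This centre is not on $C$.
\end{lemma}
\begin{proof}
Since $C$ is canonically embedded, the involution is $y\mapsto -y$ in suitable coordinates. As $C$ is irreducible, its equation is $cy^4+g_2(x,z)y^2+g_4(x,z)=0$. Smoothness implies that $c\neq0$ and that $g_4$ is separable. So we may assume that $Q=(0:0:1)$ and that $T$ is the line $x=0$. On $T$ the equation becomes $y^2(cy^2+az^2)=0$, with $a\neq0$ because $Q$ is not a hyperflex. All statements follow.
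\end{proof}

We call $Q\in B(k)$ a \textit{star point} if every line tangent to $B$ at $Q$ has contact of order at least $4$ there. For $n=2$ this means that $Q$ is a hyperflex. Given a star point, choose coordinates $(x:y:z)$, with $y=(y_1,\dots,y_{n-1})$, such that $Q=(0:0:1)$ and the tangent hyperplane is $x=0$. Then $f=H(y)+xg(x,y,z)$, and after scaling $x$ the coefficient of $z^3$ in $g$ is $1$. The part $x=1$ of $X$ is therefore given by
\begin{equation}\label{E:normal}
w^2=F(y,z),\qquad F=z^3+\gamma(y)z^2+\alpha(y)z+\beta(y),
\end{equation}
where $\deg\gamma\leq1$ and $\deg\alpha\leq2$, and $\beta$ has degree $4$ with leading form $H$. Outside characteristic $3$, a shift of $z$ makes $\gamma=0$.

The gradient $\nabla H$ vanishes at no nonzero vector $e$ over $\kbar$. Otherwise a root $z$ of $g(0,e,z)$ would give a singular point $(0:e:z)$ of $B$.

\section{Two constructions at a hyperflex}\label{S:hyperflex}

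In this section $k$ is infinite of characteristic not $2$. We study equation \eqref{E:normal} with one variable $y$ and constant $\gamma$, without assuming smoothness. After translating $y$, we can write
\begin{equation}\label{E:coeff}
\alpha=\alpha_2y^2+\alpha_1y+\alpha_0,\qquad \beta=cy^4+\beta_2y^2+\beta_1y+\beta_0,\qquad c\neq0.
\end{equation}
Both constructions rest on the identity
\begin{equation}\label{E:sqrt}
u^6+F_4u^4+F_3u^3+F_2u^2+F_1u+F_0=W(u)^2+G_2u^2+G_1u+G_0,
\end{equation}
in which
\[
W=u^3+\tfrac12F_4u+\tfrac12F_3,\quad G_2=F_2-\tfrac14F_4^2,\quad G_1=F_1-\tfrac12F_3F_4,\quad G_0=F_0-\tfrac14F_3^2.
\]

For the first construction, fix $\lambda\in k^*$ and apply \eqref{E:sqrt} to $F(\lambda u+h,\,u^2+r)$. Its coefficients are
\begin{equation}\label{E:first}
\begin{aligned}
F_4&=3r+\gamma+\alpha_2\lambda^2+c\lambda^4,\\
F_3&=\lambda\alpha'(h)+4c\lambda^3h,\\
F_2&=3r^2+(2\gamma+\alpha_2\lambda^2)r+\alpha(h)+\lambda^2(6ch^2+\beta_2),\\
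F_1&=\lambda\bigl(\alpha'(h)r+\beta'(h)\bigr),\\
F_0&=F(h,r).
\end{aligned}
\end{equation}

\begin{lemma}\label{L:first}
Suppose that $r,h\in k(t)$ are not both constant and satisfy $G_2=0$ and $G_1\neq0$. Then \eqref{E:normal} has a nonconstant solution in $k(t)$.
\end{lemma}
\begin{proof}
Put $u=-G_0/G_1$. By \eqref{E:sqrt}, the triple $(y,z,w)=(\lambda u+h,\,u^2+r,\,W(u))$ is a solution. Suppose it is constant. Substituting $h=y-\lambda u$ and $r=z-u^2$ in $w=W(u)$ gives a cubic equation for $u$ over $k$ with leading coefficient $-\frac12$. Hence $u$ is constant, and then so are $r$ and $h$, contrary to the assumption.
\end{proof}

\begin{lemma}\label{L:conic}
Suppose that the characteristic is not $3$ and that $\gamma=0$. For all but finitely many $\lambda$, the equation $G_2(r,h)=0$ defines a conic with smooth projective closure, on which $G_1$ is not identically zero.
\end{lemma}
\begin{proof}
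Set $m=\alpha_2+6c\lambda^2$. Completing squares gives
\[
G_2=\frac34\Bigl(r-\frac{\lambda^2(\alpha_2+3c\lambda^2)}3\Bigr)^2+m\Bigl(h+\frac{\alpha_1}{2m}\Bigr)^2+\delta,
\]
where
\[
\delta=\alpha_0+\beta_2\lambda^2-\frac{\alpha_1^2}{4m}-\frac{\lambda^4(\alpha_2+3c\lambda^2)^2}{12}-\frac{\lambda^4(\alpha_2+c\lambda^2)^2}{4}.
\]
As a function of $\lambda$, this $\delta$ has leading term $-c^2\lambda^8$. So $m\delta\neq0$ for all but finitely many $\lambda$, and then the conic is smooth. The leading form of $G_1$ in $r,h$ is $4c\lambda h^3$. It is not divisible by $\frac34r^2+mh^2$, so $G_2$ does not divide $G_1$.
\end{proof}

For the second construction we assume
\begin{equation}\label{E:special}
\gamma=0,\qquad \alpha_1=0,\qquad \beta_1\neq0.
\end{equation}
Then $F$ is even in $y$ except for one linear term: we have $F(y,z)=F^+(y^2,z)+\beta_1y$ with
\[
F^+(Y,z)=z^3+(\alpha_2Y+\alpha_0)z+cY^2+\beta_2Y+\beta_0.
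\]
The idea is to replace the line $y=\lambda u+h$ by a hyperbola $y^2=\lambda^2u^2+bu+d$. We arrange that the remainder $F-W^2$ defines a line parallel to an asymptote, which meets the hyperbola in only one affine point.

We now use the symbols of \eqref{E:sqrt} for the polynomial $F^+(\lambda^2u^2+bu+d,\,u^2+r)$. With
\[
D=\alpha_2+2c\lambda^2,\qquad N=\alpha_2\lambda^2+c\lambda^4,
\]
its coefficients are
\begin{align*}
F_4&=3r+N,\\
F_3&=bD,\\
F_2&=Dd+3r^2+\alpha_2\lambda^2r+cb^2+\alpha_0+\beta_2\lambda^2,\\
F_1&=b(\alpha_2r+2cd+\beta_2),\\
F_0&=F^+(d,r).
\end{align*}
Given $\lambda,b,\rho$ with $\lambda D\neq0$, we define successively
\begin{equation}\label{E:second}
\begin{gathered}
r=\rho-N,\qquad
d=\frac{\frac14F_4^2-3r^2-\alpha_2\lambda^2r-cb^2-\alpha_0-\beta_2\lambda^2}{D},\qquad
s=-\frac{G_0}{\beta_1},\\
u=\frac{d-s^2}{2\lambda s-b},\qquad
(y,z,w)=\bigl(\lambda u+s,\ u^2+r,\ W(u)\bigr).
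\end{gathered}
\end{equation}

\begin{lemma}\label{L:second}
Assume \eqref{E:special}, fix $\lambda$ with $\lambda D\neq0$, and consider the equation
\begin{equation}\label{E:cubic}
b\,\bigl(3c\rho^2+\alpha_2^2\rho+4c^2b^2+4c\alpha_0-2\alpha_2\beta_2\bigr)=2\beta_1\lambda\,(\alpha_2+2c\lambda^2).
\end{equation}
\begin{enumerate}
\item If $(b,\rho)$ is a solution in an extension of $k$ with $2\lambda s\neq b$, then \eqref{E:second} gives a solution of \eqref{E:normal}.
\item If the characteristic is not $3$, then \eqref{E:cubic} defines a geometrically integral curve in the $(b,\rho)$-plane, on which neither $2\lambda s-b$ nor $w$ is identically zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The choice of $d$ makes $G_2=0$. We have $G_1=b(\alpha_2r+2cd+\beta_2-\frac12DF_4)$. Substituting the value of $d$ and using $D^2=\alpha_2^2+4cN$, we find
\[
-2DG_1=b\,\bigl(3c(r+N)^2+\alpha_2^2(r+N)+4c^2b^2+4c\alpha_0-2\alpha_2\beta_2\bigr).
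\]
So \eqref{E:cubic} says that $G_1=-\beta_1\lambda$. The choice of $u$ ensures that $y^2=\lambda^2u^2+bu+d$. Therefore
\[
F(y,z)-w^2=G_1u+G_0+\beta_1y=\beta_1(y-\lambda u)+G_0=0,
\]
which proves (1).

For (2), note that $b\neq0$ on the curve, and that \eqref{E:cubic} expresses $3c\rho^2+\alpha_2^2\rho$ as a rational function of $b$ with a simple pole at $b=0$. Hence the curve is geometrically integral, and it has a place where $b$ vanishes and $r$ has a simple pole. At that place $d=-3r^2/(4D)+\cdots$ has a pole of order $2$. Thus $G_0=cd^2+\cdots$ and $s$ have poles of order $4$. It follows that $2\lambda s-b$ and $u$ have poles of order $4$, and that $w$ has a pole of order $12$.
\end{proof}

The useful feature of \eqref{E:cubic} is that it is still cubic when $\lambda$ is regarded as a third variable.

\begin{proposition}\label{P:special}
Suppose that the characteristic is not $2$ or $3$, that \eqref{E:special} holds, and that $\alpha\neq0$. Then \eqref{E:normal} has a solution in $k$ with $w\neq0$. In particular, a del Pezzo surface given by such an equation is unirational.
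\end{proposition}
\begin{proof}
Let $\Sigma$ be the surface defined by \eqref{E:cubic} in the variables $\lambda,b,\rho$, with $\lambda D\neq0$. It is geometrically integral by the argument for Lemma~\ref{L:second}(2). By that lemma, the formulas \eqref{E:second} give solutions with $w\neq0$ on a nonempty open subset of $\Sigma$. As $k$ is infinite, it suffices to show that $\Sigma$ is unirational.

Set $\lambda=\mu b$ and $\sigma=\rho+\alpha_2^2/(6c)$. Then $\Sigma$ is birational to the conic bundle
\[
3c\sigma^2+4c(c-\beta_1\mu^3)b^2=\ell(\mu),\qquad
\ell(\mu)=2\beta_1\alpha_2\mu+2\alpha_2\beta_2-4c\alpha_0+\frac{\alpha_2^4}{12c},
\]
over the $\mu$-line. If $\alpha_2\neq0$, then $\ell$ has degree $1$. After the base change $\ell(\mu)=3ct^2$, the generic fibre is a smooth conic over $k(t)$ with the point $(\sigma,b)=(t,0)$. So $\Sigma$ is unirational.

If $\alpha_2=0$, then $\alpha_0\neq0$, and the equation can be written as
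\[
3(\sigma/b)^2+4\alpha_0(1/b)^2=4(\beta_1\mu^3-c).
\]
This is a Ch\^atelet surface. Its standard smooth model has four singular geometric fibres, and the singular point of the fibre above $\mu=\infty$ is rational. In characteristic not $2$, a conic bundle over $\PP^1$ with a rational point and at most seven singular fibres is unirational \cite[Corollary 8]{KM17}. So again $\Sigma$ is unirational.

The last assertion follows from Theorem~\ref{T:known}(3).
\end{proof}

\section{Proof of the first main theorem}\label{S:first}

We begin with the two small characteristics.

\begin{lemma}\label{L:three}
Let $X$ be a del Pezzo surface of degree $2$ over an infinite perfect field $k$ of characteristic $3$. If $B$ has a rational hyperflex, then there is a nonconstant morphism $\PP^1\to X$.
\end{lemma}
\begin{proof}
We need a nonconstant solution of \eqref{E:normal} in $k(t)$. Suppose first that $\gamma$ is not constant, and write
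\[
F=z^3+\gamma\Bigl(z+\frac{\alpha}{2\gamma}\Bigr)^2+\beta-\frac{\alpha^2}{4\gamma}.
\]
Define $y\in k[t^6]$ by $\gamma(y)=t^6$. Since $k$ is perfect, $\alpha^2/(4\gamma)-\beta$ is the cube of some $z\in k(t)$. Then $w=t^3(z+\alpha/(2\gamma))$ completes the solution.

From now on $\gamma$ is constant, and we use the notation \eqref{E:coeff}. In characteristic $3$, the formulas \eqref{E:first} give
\begin{align*}
G_2&=(2\gamma+\alpha_2\lambda^2)r+\alpha(h)+(\text{a constant}),\\
G_1&=\lambda\bigl(\alpha'(h)r+ch^3\bigr)+(\text{a polynomial in $h$ of degree at most }1).
\end{align*}
If $(\gamma,\alpha_2)\neq(0,0)$, we take $h=t$ and solve $G_2=0$ for $r$. The coefficient of $t^3$ in $G_1$ is then $\lambda\bigl(c-2\alpha_2^2/(2\gamma+\alpha_2\lambda^2)\bigr)$, which is defined and nonzero for general $\lambda$. If $\gamma=\alpha_2=0$ and $\alpha_1\neq0$, we take $r=t$ and solve $G_2=0$ for the constant $h$. Then $G_1$ has degree $1$ in $t$. In both cases Lemma~\ref{L:first} applies.

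The remaining case is $F=z^3+\alpha_0z+\beta(y)$. Here $\alpha_0\neq0$, since otherwise a root of $\beta'$ would give a singular point of $B$. Replace $z$ by $z+\mu y$, and then $y$ by $y-\mu^3/c$. This preserves the shape of the equation and changes $\beta_1$ into a polynomial in $\mu$ with leading term $-\mu^9/c^2$. We may therefore assume \eqref{E:special}.

Equation \eqref{E:cubic} now reads $b(cb^2+\alpha_0)=\beta_1\lambda^3$, and does not involve $\rho$. Let $\kappa\in k$ be the cube root of $\beta_1/c$. For each $\xi\in k$ there is the solution $b=c\xi^3/\alpha_0$, $\lambda=(b+\xi)/\kappa$. Choose $\xi$ with $\lambda\neq0$, so that $D=2c\lambda^2\neq0$, and take $\rho=t$. In \eqref{E:second}, the element $d$ is constant and $s$ is a cubic polynomial in $t$. Hence $u$ is defined and has a triple pole at $t=\infty$. By Lemma~\ref{L:second}(1) we obtain a solution, and $z=u^2+r$ is not constant.
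\end{proof}

\begin{lemma}\label{L:two}
Let $k$ be an infinite field of characteristic $2$ as in Theorem~\ref{T:surfaces}, and let $X$ be a del Pezzo surface of degree $2$ over $k$. Then there is a nonconstant morphism $\PP^1\to X$.
\end{lemma}
\begin{proof}
Write $X$ as $w^2+qw=f$. If the conic $q=0$ is smooth or contains a line over $k$, then it has a nonconstant point with coordinates in $k[t^2]$. The value of $f$ there is a square, because $k$ is perfect, so this point lifts to $X$.

Otherwise the conic consists of two distinct conjugate lines, and we may assume that $q$ is an irreducible form in $x,y$. Adding multiples of $z^2$ to $w$, we remove $z^4$ from $f$. By smoothness, the coefficient of $z^3$ in $f$ is then a nonzero linear form, which we may take to be $x$. Adding a multiple of $yz$ to $w$, we also remove $y^2z^2$. On the part $x=1$ the equation becomes
\[
w^2+q(y)w+z^3+\gamma(y)z^2+\alpha(y)z+\beta(y)=0,
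\]
where $q,\gamma,\alpha,\beta$ have degrees at most $2,1,3,4$. A subscript $i$ will denote the coefficient of $y^i$. We have $q_2\neq0$.

Fix $\lambda\in k^*$ and substitute
\[
z=\lambda^2y^2+z_1y+z_0,\qquad w=\lambda^3y^3+ty^2+w_1y+w_0,\qquad z_1=\gamma_1+q_2\lambda^{-1}+\alpha_3\lambda^{-2}.
\]
The left-hand side becomes a polynomial $\Phi$ in $y$ of degree at most $4$. Up to additive constants in $k$, its coefficients are
\begin{align*}
\Phi_4&=t^2+q_2t+\lambda^4z_0,\\
\Phi_3&=q_2w_1+q_1t+\alpha_3z_0,\\
\Phi_2&=q_2w_0+w_1^2+q_1w_1+q_0t+\lambda^2z_0^2+(z_1^2+\alpha_2)z_0,\\
\Phi_1&=q_1w_0+q_0w_1+(z_1+\gamma_1)z_0^2+\alpha_1z_0,\\
\Phi_0&=w_0^2+q_0w_0+z_0^3+\gamma_0z_0^2+\alpha_0z_0.
\end{align*}
Solve $\Phi_4=\Phi_3=\Phi_2=0$ successively for $z_0,w_1,w_0\in k[t]$. Then $z_0$ has degree $2$. Up to terms of degree less than $4$ in $t$, we have
\[
w_0=\kappa z_0^2,\qquad \Phi_1=(q_1\kappa+q_2\lambda^{-1}+\alpha_3\lambda^{-2})z_0^2,\qquad\text{where }\kappa=\frac{\lambda^2}{q_2}+\frac{\alpha_3^2}{q_2^3}.
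\]
For general $\lambda$ both coefficients are nonzero, so $\Phi_1$ has degree $4$ and $\Phi_0$ has degree $8$. Setting $y=\Phi_0/\Phi_1$ gives a nonconstant point of $X$ over $k(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:surfaces}]
Let $X$ be the surface, let $P\in X(k)$, and set $Q=\pi(P)$. By Theorem~\ref{T:known}(1) we may assume that $k$ is infinite, and by Theorem~\ref{T:known}(2) it is enough to find a nonconstant morphism $\PP^1\to X$. Lemma~\ref{L:two} does this in characteristic $2$. In other characteristics, parts (3) and (4) of Theorem~\ref{T:known} allow us to assume that $Q$ lies on $B$ and is a hyperflex or a fixed point of an involution.

Suppose that $Q$ is not a hyperflex. By Lemma~\ref{L:involution}, the restriction of $f$ to the tangent line at $Q$ is $y^2g(y,z)$ in suitable coordinates over $k$, with $g$ a separable quadratic form. The smooth conic $v^2=g(y,z)$ maps nonconstantly to $X$ by $w=yv$, and it is isomorphic to $\PP^1$ by hypothesis.

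Suppose that $Q$ is a hyperflex. In characteristic $3$ we use Lemma~\ref{L:three}. Otherwise we take $\gamma=0$ in \eqref{E:normal} and choose $\lambda$ as in Lemma~\ref{L:conic}. By hypothesis the conic $G_2=0$ has a parametrisation over $k$, to which Lemma~\ref{L:first} applies.
\end{proof}

\section{Proof of the second main theorem}\label{S:second}

We first reduce to star points.

\begin{lemma}\label{L:reduce}
Let $X$ be a del Pezzo variety of degree $2$ and dimension $n\geq3$ over a field $k$ of characteristic not $2$. Let $P\in X(k)$, and suppose that $Q=\pi(P)$ either lies outside $B$ or is not a star point. Then $X$ is unirational.
\end{lemma}
\begin{proof}
Let $M$ be the variety of planes in $\PP^n$ through $Q$. It is rational of dimension $2n-4$. We claim that a general $\Pi\in M$ meets $B$ in a smooth curve. This is clear at $Q$ itself. A singular point $Q'\neq Q$ of $B\cap\Pi$ satisfies $\Pi\subset T_{Q'}B$, so it lies on the polar cubic of $Q$. That cubic is nonzero, since otherwise the partial derivatives of $f$ would have a common zero. So $Q'$ varies in dimension at most $n-2$, and for each $Q'$ the plane $\Pi$ varies in dimension $n-3$. The total is less than $\dim M$, which proves the claim.

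Above the generic plane we thus have a del Pezzo surface of degree $2$ over $k(M)$ containing $P$. If it is unirational, then $X$ is dominated by $M\times\PP^2$ and we are done. For $Q\notin B$ this holds by Theorem~\ref{T:known}(3). If $Q\in B$, then $Q$ is not a hyperflex of the generic section, because it is not a star point. By Theorem~\ref{T:known}(4), it remains to rule out that, for all $\Pi$ in a dense open subset of $M_{\kbar}$, the curve $B\cap\Pi$ has an involution fixing $Q$.

Assume that it does. Let $T$ be a general line tangent to $B$ at $Q$. By Lemma~\ref{L:involution}, for general $\Pi\supset T$ the involution is a reflection of $\Pi$ whose centre $O\in T\setminus B$ depends only on $T$. Choose coordinates $(t:x_1:\dots:x_n)$ with $O=(1:0:\dots:0)$. After scaling $f$ and shifting $t$, we have
\[
f=t^4+t^2g_2+tg_3+g_4,
\]
with forms $g_i$ in $x_1,\dots,x_n$. A reflection of $\Pi$ with centre $O$ is given by $t\mapsto -t+l(x_1,\dots,x_n)$. If it preserves $B\cap\Pi$, then the coefficient of $t^3$ shows that $l=0$ on $\Pi$, and hence $g_3=0$ on $\Pi$. These planes sweep out a dense subset of $\PP^n$, so $g_3=0$. Thus $O$ is the centre of a reflection of $\PP^n$ that preserves $B$.

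As $n\geq3$, there are infinitely many lines $T$, and they give distinct centres. This is impossible, since a smooth hypersurface of degree at least $3$ and dimension at least $2$ has only finitely many projective automorphisms \cite[Theorem 1]{MM64}.
\end{proof}

The next lemma will provide plane sections that satisfy \eqref{E:special}. We write $\langle\ ,\ \rangle$ for the standard pairing.

\begin{lemma}\label{L:polar}
Let $H$ be a ternary quartic form that defines a smooth curve over an algebraically closed field of characteristic not $2$ or $3$. For a vector $e\neq0$, set
\[
\Lambda_e=\{v:\langle\nabla H(e),v\rangle=0\},\qquad C_e(v)=\langle\nabla H(v),e\rangle.
\]
\begin{enumerate}
\item Let $A$ be a nonzero ternary quadratic form. For general $e$, the vectors $\nabla A(e)$ and $\nabla H(e)$ are independent, and $C_e$ does not vanish on the line $\{v\in\Lambda_e:\langle\nabla A(e),v\rangle=0\}$.
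\item Let $E$ be any subspace of dimension $2$. For general $e\in E$, the form $C_e$ does not vanish on $\Lambda_e$.
\item For general $e$, the restriction of $C_e$ to $\Lambda_e$ is not a scalar multiple of a cube.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose first that $A=y_1^2$. The partial derivatives $H_2$ and $H_3$ are coprime, since a common component would meet $H_1=0$. For general $e$ the line in question is therefore given by $v_1=0$ and $v_2H_2(e)+v_3H_3(e)=0$. The last polynomial is irreducible and has degree $3$ in $e$. It cannot divide $C_e(0,v_2,v_3)$, which is nonzero and linear in $e$. This proves (1) when $A$ has rank $1$.

Now let $A$ have rank at least $2$, and let $Z\subset\PP^2$ be the locus where $\nabla A$ and $\nabla H$ are dependent. Euler's formula gives $A\nabla H=2H\nabla A$ on $Z$. Suppose that $Z$ contains an irreducible curve. If $A$ vanishes on that curve, then $H$ does not, so $\nabla A$ does; this contradicts the rank assumption. Otherwise $\nabla H=(2H/A)\nabla A$ on the normalisation of the curve. Since $\nabla H$ vanishes nowhere, $H/A$ is then a rational section of $\mathcal O(2)$ without zeros, which is impossible. Hence $Z$ is finite.

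Consider the subscheme
\[
I=\{(e,v)\in\PP^2\times\PP^2:\langle\nabla A(e),v\rangle=\langle\nabla H(e),v\rangle=0\}.
\]
All its components have dimension at least $2$. It is the graph of a morphism over $\PP^2\setminus Z$, and its fibres over $Z$ are lines. So $I$ is an irreducible and generically reduced surface. In terms of the two hyperplane classes, its class is
\[
(h_1+h_2)(3h_1+h_2)=3h_1^2+4h_1h_2+h_2^2.
\]
The first equation of $I$ is symmetric in $e$ and $v$. If $C_e(v)$ vanished on this surface, then the surface would be invariant under exchanging the factors. But its class is not symmetric.

(2) As a polynomial in $e\in E$ and $v$, the expression $\langle\nabla H(e),v\rangle$ is linear in $v$ with coprime coefficients, hence irreducible. It has degree $3$ in $e$, so it does not divide $C_e(v)$, which is nonzero and linear in $e$.

(3) The condition is open in $e\in\PP^2$, so one example suffices. As the characteristic is $0$ or larger than $4$, the curve $H=0$ has a point $e$ that is not a flex (see \cite[Section 1]{SV86}). Extend $e$ to a basis $e,v$ of $\Lambda_e$. Then $H(se+tv)=t^2(a_0s^2+a_1st+a_2t^2)$ with $a_0\neq0$. Differentiating with respect to $s$ gives $C_e(se+tv)=t^2(2a_0s+a_1t)$, which is not a multiple of a cube.
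\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:higher}]
Let $X$ be the variety. Unirationality over $k(t)$ implies unirationality over $k$, so we may assume that $k$ is infinite. By Lemma~\ref{L:reduce}, we may assume that the given point lies above a star point, so that $X$ has an equation \eqref{E:normal} with $\gamma=0$. By the same lemma, it suffices to find a solution in $k$ with $w\neq0$.

There are at least three variables $y_i$. We restrict them to a general linear subspace of dimension $3$. By Bertini's theorem, the leading form $H$ of $\beta$ then defines a smooth plane quartic. Let $A$ be the homogeneous part of degree $2$ of $\alpha$. For $e,v\in k^3$, write $\partial_e$ for the derivative in the direction $e$. Then
\begin{align*}
\alpha(ye+v)&=A(e)y^2+(\partial_e\alpha)(v)\,y+\alpha(v),\\
\beta(ye+v)&=H(e)y^4+L_e(v)\,y^3+\dots+(\partial_e\beta)(v)\,y+\beta(v),
\end{align*}
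where $y$ is now a single variable. The functions $\partial_e\alpha$ and $L_e$ are affine in $v$, with linear parts $\langle\nabla A(e),v\rangle$ and $\langle\nabla H(e),v\rangle$. The part of degree $3$ of $\partial_e\beta$ is $C_e$.

Let $V_e$ be the affine subspace defined by $\partial_e\alpha=L_e=0$. Suppose that $H(e)\neq0$, and that $v\in V_e$ satisfies $(\partial_e\beta)(v)\neq0$. Then the restriction of \eqref{E:normal} to the line $ye+v$ satisfies \eqref{E:coeff} and \eqref{E:special}, with $c=H(e)$ and $\beta_1=(\partial_e\beta)(v)$. We distinguish three cases.

Suppose that $A\neq0$. Choose $e$ as in Lemma~\ref{L:polar}(1), with $A(e)H(e)\neq0$. Then $V_e$ is a line on which $\partial_e\beta$ has degree $3$. So Proposition~\ref{P:special} applies for general $v\in V_e$.

Suppose that $A=0$ and $\alpha\neq0$. Let $E$ be a subspace of dimension $2$ on which the linear part of $\alpha$ vanishes. Choose $e\in E$ as in Lemma~\ref{L:polar}(2), with $H(e)\neq0$. Then $V_e$ is a plane parallel to $\Lambda_e$, on which $\partial_e\beta$ is not identically zero. Neither is $\alpha$, because $\alpha$ is invariant under translation along $e$ and $e\notin\Lambda_e$. Again Proposition~\ref{P:special} applies for general $v\in V_e$.

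Finally, suppose that $\alpha=0$. Choose $e$ as in Lemma~\ref{L:polar}(3), with $c=H(e)\neq0$. In the plane $V_e$, the equation $\partial_e\beta=0$ defines a cubic curve that is not a triple line. So along a general line $v=v(t)$ in $V_e$, the polynomial $G(t)=(\partial_e\beta)(v(t))$ has degree $3$ and no triple root. We take $\lambda=1$ and let $t$ vary. Equation \eqref{E:cubic} becomes
\begin{equation}\label{E:last}
b\,(3\rho^2+4cb^2)=4G(t).
\end{equation}
This is a geometrically integral cubic surface. By Lemma~\ref{L:second}, the points of a nonempty open subset of it give solutions with $w\neq0$. It is therefore enough to show that it is unirational.

If $G$ has a double root $t_0$, then $t_0\in k$. The surface \eqref{E:last} then has a double point at $(b,\rho,t)=(0,0,t_0)$, and projection from that point shows that it is rational. If $G$ is separable, then the projective closure of \eqref{E:last} equates two separable binary cubic forms in disjoint variables, so it is smooth. It contains the rational point at which all coordinates except $\rho$ vanish. Every smooth cubic surface with a rational point is unirational \cite[Theorem 1.1]{Kol02}, and this finishes the proof.
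\end{proof}

\begin{remark}\label{R:open}
One would like to have Theorem~\ref{T:higher} in dimensions $2$ and $3$ as well, and our methods do not reach that far. For threefolds, Lemma~\ref{L:reduce} leaves only star points. Proposition~\ref{P:special} handles those through which there is a suitable plane section, but such a section need not exist. For example, if $A\neq0$ and both $\alpha$ and $\beta$ are even functions of $(y_1,y_2)$, then for general $e$ we have $V_e=\{0\}$ and $\beta_1=0$.

For surfaces over an arbitrary field of characteristic not $2$ or $3$, the proof of Theorem~\ref{T:surfaces} uses the hypothesis on $k$ for only one explicit conic. This is the normalised preimage of the tangent line, or any one of the conics of Lemma~\ref{L:conic}. The surface is unirational as soon as that conic has a rational point.
\end{remark}

\end{document}
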